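\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Dom}{\mathfrak{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Neg}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{corollary}[claim]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[claim]{Remark}

\begin{document}

\title{\bf Absolute continuity of the positive spectrum\\
for quantum systems with interactions of unbounded support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider Schr\"odinger operators in $\R^d$ with a bounded potential and a singular interaction supported by hypersurfaces. We prove that the positive spectrum is purely absolutely continuous whenever the interaction is short-range in a circular cone wider than a half-space. No decay, periodicity or randomness is required in the remaining directions. The geometric condition is optimal: a closed convex set with non-empty interior supports a bounded potential with positive singular spectrum if, and only if, it contains a line. For the borderline model of two parallel lines with variable coupling, we prove pure absolute continuity at positive energies when the couplings approach a common constant at a short-range rate at just one end, or equal it on a long family of intervals. On the other hand, every positive energy is an eigenvalue for some small perturbation of order $1/|x|$.
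\end{abstract}

\section{Introduction}

Leaky quantum wires and surfaces are modelled by Hamiltonians in $L^2(\R^d)$, $d\geq2$, of the form
\begin{equation}\label{formal}
  H=-\Delta+W+V\,\delta(\cdot-\Sigma)\,,
\end{equation}
where $\Sigma$ is a set of codimension one, $V$ is the coupling along it and $W$ is a regular potential; see the review~\cite{Ex}. Suppose that the support of the interaction is unbounded. At negative energies the particle is tied to this support, and the spectrum reflects its details. At positive energies the particle can either follow the support or radiate into the surrounding space. The question of this paper is whether the possibility of radiating is enough to exclude singular spectrum.

Our starting point is the model of Kondej and Krej\v{c}i\v{r}\'{\i}k~\cite{KK}. There $d=2$, $W=0$, and
\begin{equation}\label{double}
  \Sigma=\Sigma_+\cup\Sigma_-\,,\qquad \Sigma_\pm=\R\times\{\pm a\}\,,\qquad
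  V=-\alpha+V_\pm \ \mbox{ on } \Sigma_\pm\,,
\end{equation}
with $a,\alpha>0$ and bounded $V_\pm$. They found embedded eigenvalues at negative energies. For exponentially decaying $V_\pm$, they also excluded singular continuous spectrum below the second transverse threshold, which is non-positive. The nature of the positive spectrum was not determined.

Results on positive energies usually need information about the interaction in \emph{all} directions. If $W=\mathcal{O}(|x|^{-1-\varepsilon})$ and $\Sigma=\emptyset$, the positive spectrum is purely absolutely continuous by the theorems of Kato~\cite{K1} and Agmon~\cite{Ag}. There are analogues for decaying perturbations of stratified media~\cite{We} and for periodic boundary couplings~\cite{FS}. Without such assumptions, embedded eigenvalues and singular continuous spectrum do occur \cite{vNW,Pe}; see also the recent work~\cite{BY}.

Less is known if the interaction is controlled only in some directions. Scattering theory then produces absolutely continuous spectrum, but does not exclude a singular component \cite{DS,BM}. For random boundary potentials on a lattice half-space, Jak\v{s}i\'c and Last~\cite{JL} excluded it almost surely inside the free spectrum. The deterministic result closest to ours is due to Bonnet-Ben Dhia, Fliss, Hazard and Tonnoir~\cite{BFHT}, with antecedents in \cite{Ho,MS}. It states that the free Helmholtz equation has no non-zero $L^2$ solution in a cone wider than a half-space. This excludes eigenvalues when the interaction vanishes identically in such a cone. It covers neither singular continuous spectrum nor potentials with tails.

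We obtain the following results.

\medskip\noindent
$\bullet$ \emph{Absolute continuity.} Let $K\subset\R^d$ be a closed convex set containing no line. If $\Sigma\subset K$ and
\begin{equation}\label{tail}
  |W(x)|\leq C\,\big(1+\dist(x,K)\big)^{-1-\varepsilon}\,,
\end{equation}
then the spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous (Theorem~\ref{Thm.main}). For compact $K$ and $\Sigma=\emptyset$ this is the theorem of Kato and Agmon. However, $K$ may be a cone that almost fills a half-space, and $W$ is an arbitrary bounded function in it. The result applies to every realization of a bounded random potential in an orthant, at any disorder. It also applies to the double line bent by any non-zero angle, with arbitrary bounded couplings.

\medskip\noindent
$\bullet$ \emph{The double line.} The set~\eqref{double} contains a line, so it needs a different argument. In Section~\ref{Sec.double} we show that the positive spectrum is purely absolutely continuous if $V_\pm(x_1)=\mathcal{O}(x_1^{-1-\varepsilon})$ as $x_1\to+\infty$, with no decay at the other end. The same holds without any decay if $V_\pm$ vanish on a long family of intervals, as sparse perturbations do.

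\medskip\noindent
$\bullet$ \emph{Positive eigenvalues.} Section~\ref{Sec.ev} shows that these results are sharp. Every $E>0$ is an eigenvalue of the double line for some $V_+=V_-=\mathcal{O}(1/|x_1|)$ of arbitrarily small supremum norm. In every dimension, it is also an eigenvalue for a bounded potential supported in an arbitrarily thin cylinder. This gives the characterization of convex sets stated in the abstract (Corollary~\ref{Cor.convex}).

\medskip

We do not use a limiting absorption principle. Instead, we estimate the projection onto the singular subspace itself. Lemma~\ref{Lem.sum}, a variant of Kato's smoothness argument~\cite{K2} that tolerates Hilbert--Schmidt errors, allows us to treat this projection like a single eigenfunction. We show that it decays exponentially in the cone and then that it vanishes there. This two-stage scheme is familiar for eigenfunctions from~\cite{FH}. Convex homogeneous multipliers appear in~\cite{Ya}, and bounded Carleman weights combined with a second bounded weight appear in~\cite{Da}.

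We write $r=|x|$ and $\langle s\rangle=(1+s^2)^{1/2}$. The relation $A\lesssim B$ means $A\leq CB$, and $A\approx B$ means that both $A\lesssim B$ and $B\lesssim A$. The constants never depend on the large parameters $m$, $R$ and $\tau$ used below. Sobolev spaces are denoted by $W^{n,2}$, and we always take $0<\varepsilon\leq1$.

\section{The Hamiltonian and its singular subspace}

\subsection{The self-adjoint realization}

Let $\Sigma\subset\R^d$ be closed, possibly empty, and let $S$ be the $(d-1)$-dimensional Hausdorff measure on it. We assume throughout that
\begin{itemize}
\item[(a)] $S(B(x,s))\leq Cs^{d-1}$ for all balls of radius $s\leq1$;
\item[(b)] there is a closed set $Z\subset\Sigma$, with $\R^d\setminus Z$ connected, such that $\Sigma$ is a Lipschitz graph near every point of $\Sigma\setminus Z$.
\end{itemize}
The set $Z$ accommodates vertices, junctions and free edges. Let $W\in L^\infty(\R^d)$ and $V\in L^\infty(\Sigma)$ be real. By~(a), $S$ belongs to the generalized Kato class, so it is form-bounded with relative bound zero~\cite{BEKS}. Hence
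$$
  \mathcal{E}[u]:=\int_{\R^d}\big(|\nabla u|^2+W|u|^2\big)+\int_\Sigma V|u|^2\,\mathrm{d}S\,,
  \qquad \Dom(\mathcal{E}):=W^{1,2}(\R^d)\,,
$$
is closed and bounded from below. The associated operator is our realization of~\eqref{formal}. In the case~\eqref{double} we denote it by $H_{\alpha,V_+,V_-}$.

\subsection{An estimate on the singular subspace}

Let $H$ be any self-adjoint operator and fix a compact interval $J\subset(0,\infty)$. Let $\M$ be the part of the singular (pure point and singular continuous) subspace with energies in~$J$. It is invariant under $H$, and $H$ is bounded on it. Our aim is always to prove that $\M=\{0\}$ for every~$J$.

For $u\in\M$ and $E\in J$, the symbol $\Neg$ stands for a term of the form
$$
  \Neg=C'\,\|u\|\,\|(H-E)u\|\,.
$$
Here $C'$ is independent of $u$ and $E$, but \emph{may depend on all other parameters}. Note that $\|(H-E)u\|^2\leq\Neg$. The next lemma says that such terms can be discarded.

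\begin{lemma}\label{Lem.sum}
Let $B$ and $B'$ be bounded operators from $\M$ to Hilbert spaces, with $B'$ Hilbert--Schmidt. If
$$
  \|Bu\|^2\leq\|B'u\|^2+\Neg\qquad\mbox{for all } u\in\M,\ E\in J\,,
$$
then $\|B\|\leq\|B'\|_\mathrm{HS}$.
\end{lemma}
\begin{proof}
By inner regularity, it suffices to bound $Bu$ when the spectral measure of $u$ is carried by a compact Lebesgue null set $Y\subset J$. Divide $\R$ into half-open intervals of length~$\delta$, and let $J_1,\dots,J_n$ be those meeting~$Y$. Then $n\delta\to0$ as $\delta\to0$. Choose $E_j\in J_j\cap Y$ and put $u_j:=1_{J_j}(H)u$. These vectors are orthogonal and $\|(H-E_j)u_j\|\leq\delta\|u_j\|$. By the Schwarz inequality,
$$
  \|Bu\|\leq\sum_j\|B'u_j\|+\sqrt{C'\delta}\,\sum_j\|u_j\|
  \leq\big(\|B'\|_\mathrm{HS}+\sqrt{C'n\delta}\,\big)\,\|u\|\,.
$$
Now let $\delta\to0$.
\end{proof}

We shall use two more elementary facts. First, if $|u(x)|\leq c(x)\|u\|$ for all $u\in\M$, then Bessel's inequality shows that the map $u\mapsto gu$ has Hilbert--Schmidt norm at most $\|cg\|_{L^2}$. The same applies to derivatives and traces of~$u$. Second, a bounded operator that intertwines $H|_\M$ with a purely absolutely continuous self-adjoint operator is zero, because it intertwines the spectral projections.

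\subsection{Local properties}

Suppose that the Hilbert space contains $L^2(\Omega)$ as an orthogonal summand, where $\Omega\subset\R^d$ is open. Suppose also that $W$ is bounded and that
\begin{equation}\label{local}
  Hu=(-\Delta+W)u\quad\mbox{in }\Omega
\end{equation}
in the sense of distributions for all $u\in\M$.

\begin{lemma}\label{Lem.local}
Assume~\eqref{local}.
\begin{enumerate}
\item If $B(x,1)\subset\Omega$, then for all $u\in\M$
\begin{equation}\label{point}
  |u(x)|+|\nabla u(x)|+\|u\|_{W^{2,2}(B(x,1/2))}
  \lesssim\sum_{j=0}^{j_0}\|H^ju\|_{L^2(B(x,1))}\lesssim\|u\|\,,
\end{equation}
where $j_0$ depends only on~$d$.
\item If $\Omega$ is connected and all $u\in\M$ vanish on a fixed non-empty open subset of~$\Omega$, then they all vanish on~$\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $-\Delta H^ju=H^{j+1}u-WH^ju$ in~$\Omega$. Finitely many applications of the interior $W^{2,p}$ estimate and the Sobolev embedding give the first claim. For the second, put $U(\cdot,s):=\cosh(s\sqrt H)u\in\M$. Then $(\Delta+\partial_s^2)U=WU$ in $\Omega\times\R$, and $U$ vanishes on an open set. Unique continuation \cite[Thm.~XIII.63]{RS4} gives $U=0$.
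\end{proof}

\section{Absolute continuity}\label{Sec.cone}

Fix a unit vector $e$. For $0<\gamma<1$, the cone
$$
  \Co_\gamma:=\{x\in\R^d:\ x\cdot e>-\gamma\,|x|\}
$$
is wider than a half-space. The following theorem assumes nothing about the operator outside this cone.

\begin{theorem}[Vanishing of singular states]\label{Thm.box}
Let $\Omega=\Co_\gamma\cap\{r>r_0\}$ with $r_0>0$, and let $H$ be self-adjoint in $\mathcal{H}_0\oplus L^2(\Omega)$, where $\mathcal{H}_0$ is any Hilbert space. Assume that~\eqref{local} holds for all $u\in\Dom(H)$, with $W$ real and $|W|\leq Cr^{-1-\varepsilon}$ in~$\Omega$. Then every vector in the singular subspace of $H$ with energies in $(0,\infty)$ vanishes in~$\Omega$.
\end{theorem}

\begin{theorem}[Absolute continuity]\label{Thm.main}
Let $K\subset\R^d$ be a non-empty closed convex set containing no line. Assume $\Sigma\subset K$ and~\eqref{tail}. Then the operator~\eqref{formal} satisfies $[0,\infty)\subset\sigma(H)$, and its spectrum in $(0,\infty)$ is purely absolutely continuous.
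\end{theorem}

Both proofs are completed in Section~\ref{Sec.proofs}. They rest on one weighted inequality, which we apply with two different weights.

\subsection{A convex function}

Given $\gamma'\in(0,1)$, define on $\Co_{\gamma'}$
$$
  t:=\gamma'+\frac{x\cdot e}{r}\in(0,2)\,,\qquad \rho:=r\,t\,,\qquad \psi:=r\,G(t)\,.
$$
Here $G$ is a fixed smooth convex function on $(0,\infty)$ with $G(t)=t^4$ for small $t$ and $G''(t)=0$ for $t\geq\gamma'/2$. Thus $G\approx t^4$ and $G'\approx t^3$ on $(0,2)$.

\begin{lemma}\label{Lem.psi}
We have
\begin{equation}\label{size}
  \psi\approx\rho^4r^{-3}\,,\qquad |\nabla\psi|\approx\psi\rho^{-1}\,,\qquad
  |\nabla^j\psi|\lesssim\psi\rho^{-j}\quad(j\leq4)\,.
\end{equation}
The Hessian $\nabla^2\psi$ is non-negative, and there is $c_0>0$ such that, for all $\xi\in\R^d$,
\begin{align}
  \nabla^2\psi(\xi,\xi)+\psi^{-1}|\nabla\psi\cdot\xi|^2&\geq c_0\,\psi\,r^{-2}|\xi|^2\,,\label{convex1}\\
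  \nabla^2\psi(\nabla\psi,\nabla\psi)+\psi\,r^{-2}|\nabla\psi|^2&\geq c_0\,\psi^{-1}|\nabla\psi|^4\,.\label{convex2}
\end{align}
\end{lemma}
\begin{proof}
Put $\hat x:=x/r$ and $\omega:=r\nabla t=e-(\hat x\cdot e)\hat x$. Then $\omega\perp\hat x$ and $|\omega|\leq1$, while $|\omega|\approx1$ for $t\leq\gamma'$. Differentiation gives
$$
  \nabla\psi=G\hat x+G'\omega\,,\qquad
  r\,\nabla^2\psi=G''\,\omega\otimes\omega+(\gamma'G'+G-tG')\,(1-\hat x\otimes\hat x)\,.
$$
The bounds~\eqref{size} follow from the first formula and from $|G^{(j)}|\lesssim Gt^{-j}$.

Since $tG'-G=\int_0^tsG''(s)\,\mathrm{d}s\leq\gamma'G'/2$, the last coefficient in the Hessian is at least $\gamma'G'/2$. Let $\xi_\perp$ be the component of $\xi$ orthogonal to~$\hat x$. Then
\begin{equation}\label{hess}
  r\,\nabla^2\psi(\xi,\xi)\gtrsim Gt^{-2}|\omega\cdot\xi|^2+G|\xi_\perp|^2\,.
\end{equation}
Indeed, $G''=12Gt^{-2}$ for small $t$, and elsewhere we use $|\omega\cdot\xi|\leq|\xi_\perp|$. Moreover, $G|\hat x\cdot\xi|\leq|\nabla\psi\cdot\xi|+G'|\omega\cdot\xi|$, so
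$$
  G|\hat x\cdot\xi|^2\lesssim G^{-1}|\nabla\psi\cdot\xi|^2+Gt^{-2}|\omega\cdot\xi|^2\,.
$$
Together with~\eqref{hess} this proves~\eqref{convex1}.

For $t\leq\gamma'$ we have $\omega\cdot\nabla\psi\approx G/t\approx|\nabla\psi|$, so~\eqref{convex2} follows from~\eqref{hess}. For $t\geq\gamma'$ we have $\rho\approx r$, and the second term on the left of~\eqref{convex2} suffices.
\end{proof}

\subsection{A weighted inequality}

Let $F$ and $h$ be smooth real functions on $(0,\infty)$ with $F'>0$, $h>0$ and
\begin{equation}\label{symbols}
  \theta:=\frac{sh'}{h}\in(0,1]\,,\qquad |sF''|\leq2F'\,,\qquad |s^jh^{(j)}|\leq C_0\,h\quad(j\leq3)\,.
\end{equation}
From now on these functions are evaluated at $s=\psi(x)$. Define
$$
  X:=h\nabla\psi\,,\quad A:=X\cdot\nabla+\tfrac12\Div X\,,\quad
  \ell:=c_0\,\theta h\psi\,r^{-2}\,,\quad \mu:=F'/h\,,\quad n:=\psi F'\,,
$$
and
\begin{equation}\label{Q}
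  Q:=hF'^2\Big(2\nabla^2\psi(\nabla\psi,\nabla\psi)+c_0\theta\,\frac{\psi|\nabla\psi|^2}{r^2}
  +2\,\frac{\psi F''}{F'}\,\frac{|\nabla\psi|^4}{\psi}\Big)\,.
\end{equation}

\begin{lemma}\label{Lem.weight}
Let $f\in W^{2,2}(\R^d)$ have compact support in $\Co_{\gamma'}$, and put $v:=\e^Ff$. Then
\begin{multline}\label{weighted}
  \Re\big(\e^F(-\Delta-E)f,\,2Av-\ell v\big)\\
  \geq\int\Big\{h'|\nabla\psi\cdot\nabla v|^2+3\mu|Av|^2
  +\Big(E\ell+Q-C(1+n)\frac{h\psi}{\rho^4}\Big)|v|^2\Big\}\,,
\end{multline}
where $C$ depends only on $\psi$ and~$C_0$.
\end{lemma}
\begin{proof}
Write $\varphi:=F(\psi)$, so that $\nabla\varphi=\mu X$. Then
$$
  g:=\e^\varphi(-\Delta-E)f=-\Delta v-(E+|\nabla\varphi|^2)v+2\mu Av+(X\cdot\nabla\mu)v\,.
$$
Integration by parts gives
\begin{align*}
  2\Re(g,Av)&=\int\Big\{2\nabla X(\nabla v,\nabla\bar v)+4\mu|Av|^2+2(X\cdot\nabla\mu)\Re(\bar vAv)\\
  &\qquad\qquad+\big(X\cdot\nabla|\nabla\varphi|^2-\tfrac12\Delta\Div X\big)|v|^2\Big\}\,,\\
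  \Re(g,\ell v)&=\int\Big\{\ell|\nabla v|^2-\big(\ell(E+|\nabla\varphi|^2)+\tfrac12\Delta\ell+\nabla\varphi\cdot\nabla\ell\big)|v|^2\Big\}\,.
\end{align*}
We subtract the second identity from the first. The matrix $\nabla X=h\nabla^2\psi+h'\nabla\psi\otimes\nabla\psi$ dominates $h'\nabla\psi\otimes\nabla\psi$. By~\eqref{convex1} and $\theta\leq1$, it also dominates~$\ell$. This gives the first term in~\eqref{weighted}. A direct computation shows that $X\cdot\nabla|\nabla\varphi|^2+\ell|\nabla\varphi|^2=Q$. The mixed term is at least $-\mu|Av|^2-\mu^{-1}(X\cdot\nabla\mu)^2|v|^2$. Finally, \eqref{size}, \eqref{symbols} and $\rho\leq2r$ imply
$$
  |\Delta\Div X|+|\Delta\ell|\lesssim\frac{h\psi}{\rho^4}\,,\qquad
  |\nabla\varphi\cdot\nabla\ell|+\frac{(X\cdot\nabla\mu)^2}{\mu}\lesssim n\,\frac{h\psi}{\rho^4}\,,
$$
where we used $|\psi\mu'|\leq3\mu$.
\end{proof}

\subsection{Exponential decay}

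\begin{proposition}\label{Prop.decay}
Assume the hypotheses of Theorem~\ref{Thm.box} and let $0<\gamma''<\gamma$. There is $c>0$ such that
\begin{equation}\label{decay}
  |u(x)|+|\nabla u(x)|\lesssim\e^{-c|x|}\,\|u\|
\end{equation}
for all $u\in\M$ and all $x\in\Co_{\gamma''}$ outside a fixed ball.
\end{proposition}
\begin{proof}
Construct $\psi$ with $\gamma'\in(\gamma'',\gamma)$. For $m\geq d$, $R\geq1$ and $\delta:=\varepsilon/2$, take
$$
  F(s):=m\log\frac{s}{R+s}\,,\qquad h(s):=\frac{s^\delta}{R^\delta+s^\delta}\,.
$$
Conditions~\eqref{symbols} hold uniformly in $m$ and~$R$. Both $\e^F$ and $h$ are bounded by~$1$, so no decay of $u$ is needed in advance. With $q:=R/(R+\psi)$ we have $n=mq$ and $\theta\approx q^\delta$. We work in the region
$$
  D:=\{x\in\Co_{\gamma'}:\ \psi r\geq\Lambda^2m^2\}\,,
$$
where $\Lambda$ is a large constant. By~\eqref{size}, there is $c_1>0$ such that, in~$D$,
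\begin{equation}\label{region}
  r\geq r_m:=c_1\Lambda m\,,\qquad \rho^2\gtrsim\Lambda m\,r\,,\qquad \theta^{-1}\lesssim r^\delta\,.
\end{equation}
For large $\Lambda$, all unit balls centred in $D$ lie in~$\Omega$.

\smallskip\noindent
\emph{Step 1.} We show that $E\ell$ dominates the errors in~$D$. In this step the implied constants do not depend on~$\Lambda$. By~\eqref{Q}, $Q\geq-Cn^2h\psi\rho^{-4}$. Since $\rho^4\approx\psi r^3$,
$$
  \frac{(1+n^2)\,h\psi\rho^{-4}}{\ell}\approx\frac{1+m^2q^2}{q^\delta\,\psi r}
  \leq\frac{1+m^2}{\psi r}+\frac1{Rr}\lesssim\frac1\Lambda\,.
$$
For the potential we use
$$
  |Wv|\,|2Av-\ell v|\leq h'|\nabla\psi\cdot\nabla v|^2
  +\Big(\frac{h^2W^2}{h'}+|W|\,|\Div X|+|W|\ell\Big)|v|^2\,.
$$
After division by $\ell$, the last bracket is at most a constant times
$$
  \frac{r^2W^2}{\theta^2}+\frac{r^2|W|}{\theta\rho^2}+|W|\lesssim r^{-\varepsilon/2}\lesssim\Lambda^{-\varepsilon/2}\,.
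$$
We can therefore fix $\Lambda$, independently of $m$ and $R$, so that Lemma~\ref{Lem.weight} yields
\begin{equation}\label{first}
  \frac E2\int\ell\,|v|^2\leq\Re\big(\e^F(-\Delta+W-E)f,\,2Av-\ell v\big)
\end{equation}
for all $E\in J$ and all compactly supported $f\in W^{2,2}$ with $\supp f\subset D$. In $D$ the quantities $X$, $\Div X$, $\ell$ and $|\nabla F(\psi)|\lesssim m/\rho$ are bounded uniformly in $m$ and~$R$. Thus
\begin{equation}\label{multiplier}
  |2Av-\ell v|\lesssim\e^F(|f|+|\nabla f|)\,,
\end{equation}
and~\eqref{first} extends by continuity to all $f\in W^{2,2}$ supported in~$D$.

\smallskip\noindent
\emph{Step 2.} Let $\zeta_0$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\zeta:=\zeta_0(\psi r/\Lambda^2m^2)$. Its first two derivatives are uniformly bounded and supported in
$$
  D':=\{\Lambda^2m^2\leq\psi r\leq2\Lambda^2m^2\}\,.
$$
For $u\in\M$, the function $f:=\zeta u$ belongs to $W^{2,2}$ by~\eqref{point}, and
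$$
  (-\Delta+W-E)f=\zeta\,(H-E)u-2\nabla\zeta\cdot\nabla u-(\Delta\zeta)u\,.
$$
By~\eqref{multiplier}, the first term contributes at most $\Neg$ to~\eqref{first}. Hence
$$
  \|\ell^{1/2}\e^F\zeta u\|^2\leq C\int_{D'}\e^{2F}\big(|u|^2+|\nabla u|^2\big)+\Neg\,.
$$
Lemma~\ref{Lem.sum} and the pointwise bound~\eqref{point} now give
\begin{equation}\label{second}
  \|\ell^{1/2}\e^F\zeta u\|\lesssim\|\e^F\|_{L^2(D')}\,\|u\|\,,\qquad u\in\M\,.
\end{equation}

\smallskip\noindent
\emph{Step 3.} Choose $R:=\Lambda'm$ with a large constant $\Lambda'\geq16\Lambda/c_1$. In $D'$,
$$
  \e^F\leq\Big(\frac\psi R\Big)^m\leq\Big(\frac{2\Lambda^2m^2}{Rr}\Big)^m\leq8^{-m}\Big(\frac{r_m}r\Big)^m\,,
$$
so that $\|\e^F\|_{L^2(D')}\lesssim m^{d/2}8^{-m}$.

Let $x\in\Co_{\gamma''}$ be far from the origin. Then $\psi(x)\approx|x|$, and we can choose $m\approx|x|$ such that $R\leq\psi\leq2R$ in $B(x,1)$. In this ball $\e^F\geq2^{-m}$ and $\ell\approx1/m$. Also $\zeta=1$ there if $\Lambda'$ is large enough. Thus~\eqref{second} gives
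$$
  \|u\|_{L^2(B(x,1))}\lesssim m^{(d+1)/2}\,4^{-m}\,\|u\|\,.
$$
The same holds for $H^ju\in\M$, and~\eqref{decay} follows from~\eqref{point}.
\end{proof}

\subsection{From decay to vanishing}

\begin{proposition}\label{Prop.vanish}
Under the hypotheses of Theorem~\ref{Thm.box}, all $u\in\M$ vanish on a fixed non-empty open subset of~$\Omega$.
\end{proposition}
\begin{proof}
Construct $\psi$ with some $\gamma'<\gamma$. By Proposition~\ref{Prop.decay}, the bound~\eqref{decay} holds in $\{\psi\geq s_0\}$ if $s_0$ is large. This time take
$$
  h(s):=s\,,\qquad F(s):=\tau s^\beta\,,\qquad\tau\geq1\,,\quad0<\beta<1\,.
$$
Then $\theta=1$, $\ell=c_0\psi^2r^{-2}$, $n=\tau\beta\psi^\beta$, $\mu=n\psi^{-2}$ and $\psi F''/F'=\beta-1$. By~\eqref{convex2} and~\eqref{Q}, we can fix $\beta$ so close to $1$ that
$$
  Q\gtrsim F'^2|\nabla\psi|^4\approx n^2\psi^2\rho^{-4}\,.
$$
If $s_0$ is large, then $n$ and $r$ are large in $\{\psi\geq s_0\}$ for all $\tau\geq1$. There $Q$ absorbs the negative term in~\eqref{weighted}. With $g=\e^F(-\Delta-E)f$, the left-hand side of~\eqref{weighted} is at most
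$$
  \int\Big\{3\mu|Av|^2+\frac{E\ell}2|v|^2+\Big(\frac1{3\mu}+\frac\ell{2E}\Big)|g|^2\Big\}\,.
$$
For $f$ with compact support in $\{\psi\geq s_0\}$ we obtain
$$
  \int\frac{\psi^2}{r^2}\,\e^{2F}|f|^2\lesssim\int\Big(\frac1n+\frac1{r^2}\Big)\psi^2\,\e^{2F}|(\Delta+E)f|^2\,.
$$
Since $|W|\lesssim1/r$, a further increase of $s_0$ allows us to absorb the potential:
\begin{equation}\label{carleman}
  \|\psi r^{-1}\e^Ff\|\lesssim\|\psi\,\e^F(-\Delta+W-E)f\|\,,\qquad E\in J,\ \tau\geq1\,.
\end{equation}

Let $u\in\M$ and $\zeta:=\zeta_0(\psi/s_0)$. The functions $u$, $\nabla u$ and $Hu$ decay exponentially on $\supp\zeta$, whereas $F$ grows sublinearly. By cutting off at infinity, we may therefore apply~\eqref{carleman} to $f=\zeta u$. Applying~\eqref{decay} to $(H-E)u\in\M$ shows that $\|\psi\e^F\zeta(H-E)u\|^2\leq\Neg$. Consequently,
$$
  \|\psi r^{-1}\e^F\zeta u\|^2\leq C\,\e^{2\tau(2s_0)^\beta}\int_{\{s_0\leq\psi\leq2s_0\}}\big(|u|^2+|\nabla u|^2\big)+\Neg\,.
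$$
By~\eqref{decay}, the operator on the left is bounded on~$\M$. The last integral is $\|B'u\|^2$ for a Hilbert--Schmidt operator $B'$ independent of~$\tau$. Lemma~\ref{Lem.sum} gives
$$
  \|\psi r^{-1}\e^{\tau\psi^\beta}\zeta u\|\lesssim\e^{\tau(2s_0)^\beta}\|u\|\,.
$$
Letting $\tau\to\infty$, we conclude that $u=0$ in $\{\psi>2s_0\}$.
\end{proof}

\subsection{Proofs of the theorems}\label{Sec.proofs}

\begin{proof}[Proof of Theorem~\ref{Thm.box}]
The set $\Omega$ is connected. By Proposition~\ref{Prop.vanish} and Lemma~\ref{Lem.local}, all $u\in\M$ vanish in~$\Omega$. The interval $J$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.main}]
The recession cone of $K$ is closed, convex and contains no line. Hence there is a unit vector $e$ that has negative scalar product with all its non-zero elements. This cone contains every limit of $x/|x|$ as $x\to\infty$ in~$K$. By compactness, there is $\gamma_0\in(0,1)$ such that the Lipschitz function $x\cdot e+\gamma_0|x|$ is bounded above on~$K$. For $\gamma<\gamma_0$ it is at least $(\gamma_0-\gamma)|x|$ on~$\Co_\gamma$. Thus $\dist(x,K)\gtrsim|x|$ in $\Omega=\Co_\gamma\cap\{r>r_0\}$ for large~$r_0$, and Theorem~\ref{Thm.box} applies. Weyl sequences supported in $\Omega$ show that $[0,\infty)\subset\sigma(H)$.

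Let $O$ be the set of points of $\R^d\setminus Z$ having a neighbourhood in which all $u\in\M$ vanish. It is open and contains~$\Omega$. Let $x\in\overline O\setminus Z$. If $x\notin\Sigma$, Lemma~\ref{Lem.local} applied to a small ball gives $x\in O$.

If $x\in\Sigma$, choose a connected neighbourhood $U$ which $\Sigma$ divides into two Lipschitz domains. One of them meets~$O$, so all $u\in\M$ vanish on it by Lemma~\ref{Lem.local}. Their traces on $\Sigma\cap U$ then vanish too. The surface term therefore drops out, and~\eqref{local} holds in all of~$U$. Lemma~\ref{Lem.local} again gives $x\in O$.

Since $\R^d\setminus Z$ is connected and has full measure, $\M=\{0\}$.
\end{proof}

\begin{remark}
Theorem~\ref{Thm.box} does not even require $H$ to be bounded from below. The only property of the system used outside the cone is unique continuation. For instance, let a closed obstacle lie in $K$ and have connected complement. Then the Dirichlet and Neumann Laplacians on that complement have purely absolutely continuous positive spectrum.
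\end{remark}

\section{The double line}\label{Sec.double}

In this section $H=H_{\alpha,V_+,V_-}$ with real $V_\pm\in L^\infty(\R)$. A family of intervals $(b_j,c_j)$ with $0<b_1<c_1<b_2<\dots$ is called \emph{long} if
$$
  \sum_j\Big(\frac{c_j-b_j}{b_j}\Big)^2=\infty\,.
$$
Its mirror image is called long as well.

\begin{theorem}[Positive spectrum of the double line]\label{Thm.double}
Assume one of the following conditions:
\begin{itemize}
\item[(i)] each of $V_+$ and $V_-$ vanishes on some long family of intervals;
\item[(ii)] $|V_\pm(x_1)|\leq Cx_1^{-1-\varepsilon}$ for $x_1\geq1$.
\end{itemize}
Then the spectrum of $H_{\alpha,V_+,V_-}$ in $(0,\infty)$ is purely absolutely continuous.
\end{theorem}

We write $u_\pm$ for the traces of $u$ on $\Sigma_\pm$, and $\hat u(p,x_2)$ for the Fourier transform in~$x_1$. We put $k:=\sqrt{\min J}$. For $u\in\Dom(H)$ we have, in the sense of distributions,
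\begin{equation}\label{equation}
  Hu=-\Delta u+\sum_\pm(V_\pm-\alpha)\,u_\pm\,\delta(x_2\mp a)\,.
\end{equation}

\subsection{Singular states do not radiate}

The first lemma holds for all bounded couplings.

\begin{lemma}\label{Lem.gap}
If $u\in\M$, then $\hat u(p,\cdot)$ and $\widehat{V_\pm u_\pm}(p)$ vanish for almost every $p\in(-k,k)$.
\end{lemma}
\begin{proof}
Let $E\in J$ and $g:=(H-E)u$. For $x_2>a$ we have $-\partial_2^2\hat u=(E-p^2)\hat u+\hat g$. Integrating from infinity, we get
$$
  |\partial_2\hat u(p,x_2)|^2+(E-p^2)|\hat u(p,x_2)|^2\leq2\int_a^\infty|\hat g|\,|\partial_2\hat u|\,\mathrm{d}x_2\,.
$$
For $0<k'<k$ and $x_2\geq a$ it follows that $\int_{|p|<k'}|\hat u(p,x_2)|^2\,\mathrm{d}p\leq\Neg$. Lemma~\ref{Lem.sum} with $B'=0$ shows that $\hat u(p,x_2)=0$ for $|p|<k$ and $x_2\geq a$. The same argument applies to $x_2\leq-a$.

Let $\phi$ be a real Dirichlet eigenfunction of $(-a,a)$ with eigenvalue~$\lambda$. Define $T:\M\to L^2(-k,k)$ by $Tu(p):=\int_{-a}^a\phi\,\hat u(p,\cdot)$. Since $\hat u(p,\pm a)=0$, integration by parts gives $THu=(p^2+\lambda)Tu$. Multiplication by $p^2+\lambda$ is purely absolutely continuous, so $T=0$. As these eigenfunctions form a basis, the claim about $\hat u$ follows. It holds for $Hu\in\M$ as well, and~\eqref{equation} gives the claim about $V_\pm u_\pm$.
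\end{proof}

\subsection{Perturbations vanishing on long families of intervals}

We use Beurling's gap theorem \cite[Ch.~VII, Sec.~A]{Ko}. It states that a finite complex measure on $\R$ is zero if it has no mass on a long family of intervals and its Fourier transform vanishes on an interval.

Here and below, $\Phi\geq0$ is a fixed non-zero Schwartz function on $\R$ with $\supp\hat\Phi\subset[-1,1]$.

\begin{proof}[Proof of Theorem~\ref{Thm.double} under \emph{(i)}]
Let $u\in\M$. The functions $\Phi(kx_1/2)\,V_\pm u_\pm$ are integrable, and by Lemma~\ref{Lem.gap} their Fourier transforms vanish on $(-k/2,k/2)$. By Beurling's theorem they are zero. Since $\Phi$ is analytic, $V_\pm u_\pm=0$. Hence $u\in\Dom(H_{\alpha,0,0})$ and $H_{\alpha,0,0}u=Hu$. The operator $H_{\alpha,0,0}$ is purely absolutely continuous by separation of variables. The inclusion $\M\to L^2(\R^2)$ intertwines $H|_\M$ with it, so $\M=\{0\}$.
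\end{proof}

\subsection{Perturbations decaying at one end}

We start with a weighted trace estimate.

\begin{lemma}\label{Lem.trace}
Let $w=w(x_1)$ be smooth, positive and bounded, with $|w'|+|w''|\leq w$. For $u\in\Dom(H)$,
$$
  \|wu_\pm\|_{W^{1,2}(\R)}\leq C\big(\|wu\|+\|wHu\|\big)\,,
$$
where $C$ does not depend on~$w$.
\end{lemma}
\begin{proof}
Put $U:=wu$. The identity $\mathcal{E}[U]=\Re(w^2u,Hu)+\|w'u\|^2$ bounds $\|U\|_{W^{1,2}}$, and hence $\|U_\pm\|_{L^2}$, by the right-hand side. By~\eqref{equation},
$$
  (1-\Delta)U=g-\sum_\pm(V_\pm-\alpha)U_\pm\,\delta(x_2\mp a)\,,
$$
where $g=w(H+1)u-2w'\partial_1u-w''u$ obeys the same bound in~$L^2$. The traces of $(1-\Delta)^{-1}g\in W^{2,2}$ are bounded in $W^{1,2}(\R)$ by $C\|g\|$. The remaining contributions to $U_\pm$ are obtained from $(V_\pm-\alpha)U_\pm\in L^2(\R)$ by Fourier multipliers bounded by $\langle p\rangle^{-1}$.
\end{proof}

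We shall choose weights with small Fourier support, so that they almost preserve the gap of Lemma~\ref{Lem.gap}. For $\nu>0$ put $\beta_\nu:=\Phi*\langle\cdot\rangle^{-\nu}$. Then
\begin{equation}\label{beta}
  \supp\hat\beta_\nu\subset[-1,1]\,,\qquad\beta_\nu(s)\approx\langle s\rangle^{-\nu}\,,\qquad
  |\beta_\nu^{(j)}(s)|\lesssim\langle s\rangle^{-\nu-j}\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm.double} under \emph{(ii)}]
\emph{Step 1.} Let $\delta:=\varepsilon/2$, $\beta:=\beta_{(1+\delta)/2}$ and $b(s):=\int_{-\infty}^s\beta^2$. The function $b$ is bounded and strictly increasing, and $b(s)\approx\langle s\rangle^{-\delta}$ for $s\leq0$. For small $\eta>0$ and a positive integer $m$, put $R:=(2m+1)/\eta$ and
$$
  w(x_1):=\beta(x_1/R)\,b(x_1/R)^m\,,\qquad\chi(x_1):=\eta^{-1}b(x_1/R)^{2m+1}\,.
$$
Then $\chi'=w^2$. Since $\supp\hat b\subset[-2,2]$, we have $\supp\hat w\subset[-\eta,\eta]$. By~\eqref{beta} and the boundedness of $\beta^2/b$,
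\begin{equation}\label{w}
  |w'|\lesssim\eta w\,,\quad|w''|\lesssim\eta^2w\,,\quad
  w^2\lesssim\eta\chi\,,\quad\chi\lesssim\eta^{-1}\langle x_1\rangle^{1+\delta}w^2\,,
\end{equation}
uniformly in $m$ and~$\eta$.

For $u\in\M$, the Fourier transform of $wu$ vanishes for $|p|<k-\eta$. Thus $\|\partial_1(wu)\|\geq(k-\eta)\|wu\|$. We fix $\eta$ so small that Lemma~\ref{Lem.trace} applies and
\begin{equation}\label{positive}
  2\int\chi'|\partial_1u|^2-\frac12\int\chi'''|u|^2\geq k^2\|wu\|^2\,.
\end{equation}

\smallskip\noindent
\emph{Step 2.} Let $A:=\chi\partial_1+\chi'/2$. For $E\in J$, the left-hand side of~\eqref{positive} equals
$$
  2\Re\big((H-E)u,Au\big)-2\Re\sum_\pm\int_\R V_\pm\,\overline{u_\pm}\,Au_\pm\,.
$$
To see this, mollify~\eqref{equation} in $x_1$ and test it with $A$ applied to the mollified~$u$. The terms containing $\partial_2$, $\alpha$ or $E$ have zero real part, since $A$ is antisymmetric and acts in $x_1$ only. The mollifier can be removed because $u\in W^{1,2}(\R^2)$ and $u_\pm\in W^{1,2}(\R)$.

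By~\eqref{w} and Lemma~\ref{Lem.trace}, each integral over a line is at most
$$
  C\,\|\chi w^{-1}V_\pm u_\pm\|_{L^2(\R)}\,\big(\|wu\|+\|w(H-E)u\|\big)\,.
$$
Since $\chi$ and $w$ are bounded, it follows that
$$
  \|wu\|^2\leq C\sum_\pm\|\chi w^{-1}V_\pm u_\pm\|_{L^2(\R)}^2+\Neg\,.
$$
For $x_1\geq x_0\geq1$ we have $\chi w^{-1}|V_\pm|\lesssim x_0^{-\delta}w$. We fix $x_0$ large, independently of~$m$, and absorb this part by Lemma~\ref{Lem.trace}. The same lemma with the constant weight gives $\|u_\pm\|_\infty\lesssim\|u\|$ on~$\M$. Lemma~\ref{Lem.sum} therefore yields
\begin{equation}\label{wbound}
  \|wu\|\lesssim\|\chi w^{-1}\|_{L^2(-\infty,x_0)}\,\|u\|\,,\qquad u\in\M\,.
\end{equation}

\smallskip\noindent
\emph{Step 3.} For all large $m$ we have $R\geq x_0$ and
$$
  \|\chi w^{-1}\|^2_{L^2(-\infty,x_0)}\leq\eta^{-2}R\int_{-\infty}^1b^{2m+2}\beta^{-2}\lesssim R\,b(1)^{2m}\,.
$$
On the other hand, $w\gtrsim b(2)^m$ on $[2R,3R]$. By~\eqref{wbound},
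$$
  \|u\|_{L^2([2R,3R]\times\R)}\lesssim R^{1/2}\big(b(1)/b(2)\big)^m\|u\|\,.
$$
As $R=(2m+1)/\eta$, these intervals cover a half-line, and $\e^{cx_1}u\in L^2(\R^2)$ for some $c>0$. For almost every $x_2$, the function $\hat u(\cdot,x_2)$ is thus the boundary value of a function in the Hardy space of a strip. It vanishes on $(-k,k)$, so it is zero.
\end{proof}

\section{Positive eigenvalues}\label{Sec.ev}

Following the idea of von Neumann and Wigner~\cite{vNW}, we modulate a guided wave by a decaying amplitude and read off the potential from the equation. There is an additional difficulty here. By Lemma~\ref{Lem.gap}, the Fourier transform of the eigenfunction must vanish exactly on a whole interval. We therefore use the amplitude
$$
  \varrho(x_1):=\beta_2(\eta x_1)\,,\qquad\supp\hat\varrho\subset[-\eta,\eta]\,.
$$
Let $D:=-i\partial_1$. If $M$ is smooth on a fixed neighbourhood of zero and $M(0)=0$, then for small~$\eta$
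\begin{equation}\label{slow}
  |M(D)\varrho(x_1)|\leq C\,\eta\,\langle\eta x_1\rangle^{-1}\varrho(x_1)\,.
\end{equation}
The constant involves only finitely many derivatives of~$M$. Indeed, $M(D)\varrho$ is the convolution of $\varrho'$ with a fixed Schwartz function, so~\eqref{slow} follows from~\eqref{beta}.

\subsection{The double line}

\begin{theorem}[Bound states at positive energies]\label{Thm.ev}
Let $a,\alpha,E>0$. There is $C$ such that, for every small $\eta>0$, some real-valued analytic function $V_0$ satisfies
$$
  |V_0(x_1)|\leq C\min\{\eta,|x_1|^{-1}\}
  \qquad\mbox{and}\qquad E\in\sigma_\mathrm{p}(H_{\alpha,V_0,V_0})\,.
$$
\end{theorem}
\begin{proof}
For $p^2>E$ put
$$
  \kappa:=\sqrt{p^2-E}\,,\qquad L(p):=\kappa\,(1+\tanh\kappa a)-\alpha\,.
$$
Let $f\in L^2(\R)$ have Fourier transform with compact support in $\{p^2>E\}$, and define
$$
  \hat u(p,x_2):=\hat f(p)\times
  \begin{cases}
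    \cosh(\kappa x_2)/\cosh(\kappa a)&\mbox{if}\quad|x_2|\leq a\,,\\
    \e^{-\kappa(|x_2|-a)}&\mbox{if}\quad|x_2|\geq a\,.
  \end{cases}
$$
Then $u\in W^{1,2}(\R^2)$, $u_\pm=f$ and $-\Delta u=Eu$ outside the lines. Computing the jumps of $\partial_2u$, we see that $H_{\alpha,V_0,V_0}u=Eu$ provided that $V_0f=-L(D)f$. It remains to choose $f$ so that $L(D)f$ vanishes at its zeros.

On $(\sqrt E,\infty)$ the function $L$ increases strictly from $-\alpha$ to~$\infty$. Let $p_0$ be its zero, and put $\vartheta:=p_0x_1$. For $j=1,3$ and small $q$, write
$$
  L(jp_0+q)=M_j(q)+iN_j(q)
$$
with $M_j$ even and $N_j$ odd. We use the same letters for the operators $M_j(D)$ and $N_j(D)$, which preserve real functions. If $g$ is real and $\supp\hat g\subset[-\eta,\eta]$, then
\begin{align*}
  L(D)(g\sin j\vartheta)&=(M_jg)\sin j\vartheta+(N_jg)\cos j\vartheta\,,\\
  L(D)(g\cos j\vartheta)&=(M_jg)\cos j\vartheta-(N_jg)\sin j\vartheta\,.
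\end{align*}
Since $M_3(0)-M_1(0)=L(3p_0)>0$, for small $\eta$ we may set $g:=(M_3-M_1)^{-1}N_1\varrho$ and
$$
  f:=\varrho\sin\vartheta+g\,(\cos\vartheta-\cos3\vartheta)=(\varrho+2g\sin2\vartheta)\sin\vartheta\,.
$$
The support of $\hat f$ lies within $\eta$ of $\{\pm p_0,\pm3p_0\}$, as required. Using $N_1\varrho+M_1g=M_3g$, we find
$$
  L(D)f=\big[M_1\varrho-N_1g+2(M_3g)\sin2\vartheta+(N_3g)(1+2\cos2\vartheta)\big]\sin\vartheta\,.
$$
We have $M_1(0)=N_1(0)=0$. By~\eqref{slow}, both $g$ and the square bracket are therefore bounded by $C\eta\langle\eta x_1\rangle^{-1}\varrho$. For small $\eta$ it follows that $\varrho+2g\sin2\vartheta\geq\varrho/2$. The factor $\sin\vartheta$ cancels in $V_0:=-L(D)f/f$, and this function has the stated properties.
\end{proof}

Thus $\varepsilon$ cannot be zero in Theorem~\ref{Thm.double}, even if decay is imposed at both ends.

\subsection{Potentials supported in a cylinder}

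\begin{theorem}\label{Thm.cylinder}
Let $d\geq2$ and $E>0$. Every infinite solid circular cylinder in $\R^d$ supports a real bounded potential $W$ such that $E\in\sigma_\mathrm{p}(-\Delta+W)$.
\end{theorem}
\begin{proof}
Write $x=(x_1,x')$, with $x_1$ along the axis. Let $\chi\geq0$ be a non-zero smooth function of $x'$ supported in the cross-section, and fix $p_0>\sqrt E$. Choose a non-zero smooth odd function $c$ with $c(x_1+\pi/p_0)=-c(x_1)$, which is non-negative on $(0,\pi/p_0)$ and vanishes near the endpoints. Then $c=\sum_{j\,\mathrm{odd}}c_j\e^{ijp_0x_1}$ with rapidly decreasing coefficients. Put
$$
  u_0:=\sum_{j\,\mathrm{odd}}c_j\,\e^{ijp_0x_1}\,(-\Delta_{x'}+j^2p_0^2-E)^{-1}\chi\,.
$$
In the slab $0<x_1<\pi/p_0$, this function solves $(-\Delta-E)u_0=c\chi\geq0$ with Dirichlet conditions. Since $E$ lies below the bottom $p_0^2$ of the Dirichlet spectrum, $u_0>0$ in the slab. By antiperiodicity, $|u_0|$ is bounded away from zero on $\supp(c\chi)$.

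Let $g:=\varrho\,c\chi$. For small $\eta$, its Fourier transform is supported in $\{|p_1|\geq p_0-\eta>\sqrt E\}$. Hence $u:=(-\Delta-E)^{-1}g$ is a well-defined real function in $W^{2,2}(\R^d)$. The multipliers
$$
  q\mapsto\big((jp_0+q)^2+|p'|^2-E\big)^{-1}-\big(j^2p_0^2+|p'|^2-E\big)^{-1}
$$
vanish at $q=0$, and their derivatives near zero are bounded uniformly in $j$ and~$p'$. We apply~\eqref{slow}, integrate against $|\hat\chi(p')|$ and sum against~$|c_j|$. This gives $|u-\varrho u_0|\leq C\eta\varrho$.

For small $\eta$ we thus have $|u|\gtrsim\varrho$ on $\supp g$. Define $W:=-g/u$ there and $W:=0$ elsewhere. Then $W$ is bounded and $(-\Delta+W)u=Eu$.
\end{proof}

A closed convex set with non-empty interior that contains a line also contains a cylinder. Theorems~\ref{Thm.main} and~\ref{Thm.cylinder} therefore give the following characterization.

\begin{corollary}\label{Cor.convex}
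Let $K\subset\R^d$, $d\geq2$, be closed and convex with non-empty interior. The positive spectrum of $-\Delta+W$ is purely absolutely continuous for every real bounded $W$ supported in $K$ if, and only if, $K$ contains no line.
\end{corollary}

\begin{remark}
The examples of this section produce eigenvalues only. We do not know whether the straight double line can have singular continuous spectrum in $(0,\infty)$ for bounded couplings outside the classes of Theorem~\ref{Thm.double}. By Lemma~\ref{Lem.gap}, the corresponding states would have to be exactly non-radiating.
\end{remark}

\end{document}
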